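\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\clp}{\mathcal{P}}
\newcommand{\clc}{\mathcal{C}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mn}{\varsigma}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}_1}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}
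\title{A Short Proof of the Fluid Limit for Flocking\\ under Fast and Large Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider $n$ particles on the line that jump forward by iid amounts, each at a rate given by a non-increasing and possibly unbounded function of its position relative to the center of mass. Banerjee, Budhiraja and Imon proved a fluid limit and propagation of chaos for this system. We give a short proof of their theorem under weaker hypotheses. A single drift inequality yields non-explosion, a bound on the center of mass and the moment estimate needed for tightness. Uniqueness for the McKean--Vlasov equation follows by comparing in total variation the measures that record where jumps have occurred. The jumps need only a second moment, and no condition linking their tail to the rates is required. As a supplement, for exponential rates and jumps we find the stationary law of the centered system explicitly and recover its convergence to a traveling wave.
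\end{abstract}

\section{Introduction}

Let $n$ particles move on $\RR$ by forward jumps whose lengths are iid with law $\theta$. A particle at $x$ jumps at rate $w(x-m)$, where $m$ is the current center of mass and $w:\RR\to(0,\infty)$ is non-increasing, so that lagging particles tend to catch up. Bal\'azs, R\'acz and T\'oth \cite{BRT} introduced this model. For bounded $w$ with bounded derivative they proved that the empirical measure converges, as $n\to\infty$, to the solution of a McKean--Vlasov equation, and they asked whether this `fluid limit' persists for unbounded rates such as $w(x)=e^{-x}$. Banerjee, Budhiraja and Imon answered the question in their main theorem \cite[Theorem 2.9]{BBI}. Theirs is the only proof we know of, and our purpose is to give a simpler one.

The first difficulty is to bound the center of mass uniformly in $n$: fast particles at the back raise the mean, and this raises every rate. In \cite{BBI} the bound comes from a martingale estimate for the average excess over the mean, moment bounds for renewal overshoots, and an iteration over stopping times. Non-explosion and tightness then need separate arguments. We use instead one Lyapunov function. It is chosen so that a particle far behind the mean makes a non-positive contribution to the drift, however fast it jumps.

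The second difficulty is uniqueness for the limit equation, since $w$ need not be globally Lipschitz. In \cite{BBI} each solution is first identified, through a backward equation, with the law of a nonlinear Markov process. Two such processes are then coupled, and a truncated Gr\"onwall argument is closed using exponential moments of the local Lipschitz constant of $w$. We work directly with the measure $\eta(t,dx)$ that counts the jumps made from $dx$ up to time $t$. Because $w$ is monotone, the total variation distance between two such measures can grow only through the difference of the two means. An ordinary Gr\"onwall inequality finishes the proof.

Several ingredients come from elsewhere. We keep the scheme of \cite{BRT,BBI} (tightness, identification of limit points, uniqueness). Bounding rates by means of the initial configuration, and truncating $w$ to pass to the limit, are taken from \cite{BBI}, where the empirical variance also serves as a Lyapunov function in the study of stationary laws. Up to sign, scaling and a linear term, our Lyapunov function is the monotone mean--variance functional of \cite{MMRT}, written as an optimized certainty equivalent \cite{BT}. The measure $\eta$ is analogous to the odometer of a sandpile \cite{LP}, and testing against the sign of a difference is the classical route to $L^1$ contraction. For the related model with bounded rates depending on a particle's quantile, an $L^1$ contraction between solutions appears in \cite{GSS,Sto}. A two-type flocking model with bounded rates is treated in \cite{BN}, along the lines of \cite{BRT,BBI}.

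\subsection{Organization of the Main Results}

(i) \textbf{Fluid limit and propagation of chaos:} Theorem \ref{main} contains all four parts of \cite[Theorem 2.9]{BBI}. Its entire proof is in Sections \ref{sec:lyap} and \ref{sec:fluid}, and it uses no result of \cite{BRT} or \cite{BBI}.

(ii) \textbf{Traveling waves:} Theorem \ref{wave} is a supplement, proved in Section \ref{sec:exp} and not needed for (i). It recovers the results of \cite[Theorem 2.19]{BBI} on exponential rates and jumps. We do not revisit the ergodicity results of \cite{BBI} for general $w$.

\subsection{Notation}

For $\bfu\in\RR^n$ we write $\bar u=n^{-1}\sum_i u_i$ and $\|\bfu\|=(n^{-1}\sum_i u_i^2)^{1/2}$. Positive parts of vectors are taken coordinatewise, $e_i$ is the $i$-th unit vector and $\one=(1,\dots,1)$. We write $\langle f,\nu\rangle=\int f\,d\nu$, and $\|\nu\|_{\TV}=|\nu|(\RR)$ for a signed measure $\nu$. The class of $1$-Lipschitz functions on $\RR$ is $\Lip$. The space $\clp_1$ of probability measures on $\RR$ with finite first moment carries the Wasserstein distance $\mathcal W_1$. The spaces of continuous and of c\`adl\`ag paths $[0,\infty)\to\clp_1$ are $\clc$ and $\cld$, the latter with the Skorokhod topology. A sequence in $\cld$ is \emph{$\clc$-tight} if it is tight and all its limit laws are carried by $\clc$.

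\section{Main Results}

Throughout, $w:\RR\to(0,\infty)$ is non-increasing, and $Z\ge0$ has law $\theta$, with
\[
\mn=\EE Z>0,\qquad \vt=\EE Z^2<\infty,\qquad K=\vt/\mn .
\]
The particle system $\bfX^n$ is the jump process on $\RR^n$, constructed one jump at a time, with generator
\[
\mathcal L_nF(\bfx)=\sum_{i=1}^n w(x_i-\bar x)\,\EE[F(\bfx+Ze_i)-F(\bfx)].
\]
Set
\[
\mu_n(t)=\frac1n\sum_{i=1}^n\delta_{X_i^n(t)},\qquad m_n(t)=\langle x,\mu_n(t)\rangle,\qquad \bfU^n(t)=\bfX^n(t)-\bfX^n(0)^+ .
\]

\begin{proposition}\label{prop}
Let $\bfX^n(0)=\bfx$ and $a=n^{-1}\sum_i|x_i|$. Then $\bfX^n$ does not explode, and for all $t\ge0$,
\[
\EE\|\bfU^n(t)^+\|\le C(a,t):=2a+2K+2\mn t\,w(-a-K).
\]
\end{proposition}

For $f\in\Lip$ let $g_f(x)=\EE f(x+Z)-f(x)$. This function is continuous and $|g_f|\le\mn$. For a path $\mu$ with mean $m(t)=\langle x,\mu(t)\rangle$, put
\[
A_{t,f}(\mu)=\langle f,\mu(t)\rangle-\langle f,\mu(0)\rangle-\int_0^t\langle g_f\,w(\cdot-m(s)),\mu(s)\rangle\,ds .
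\]
A path $\mu\in\clc$ solves the \emph{McKean--Vlasov equation} if
\begin{equation}\label{MV}
\int_0^t\langle w(\cdot-m(s)),\mu(s)\rangle\,ds<\infty\quad\text{and}\quad A_{t,f}(\mu)=0\qquad\text{for all }t\ge0,\ f\in\Lip .
\end{equation}

The next three assumptions are those of \cite{BBI}.

\begin{assumption}\label{lip}
For every $x$, the least Lipschitz constant $L(x)$ of $w$ on $[x,\infty)$ is finite.
\end{assumption}

\begin{assumption}\label{ui}
For every $\eps>0$,
\[
\lim_{B\to\infty}\limsup_{n\to\infty}\PP\Big(\int_{|x|\ge B}|x|\,\mu_n(0,dx)\ge\eps\Big)=0 .
\]
\end{assumption}

\begin{assumption}\label{tail}
For all $\eps,R>0$,
\[
\lim_{B\to\infty}\limsup_{n\to\infty}\PP\Big(\int_{x<-B}w(x-R)\,\mu_n(0,dx)\ge\eps\Big)=0 .
\]
\end{assumption}

We will ask a limiting initial law $\gamma\in\clp_1$ to satisfy
\begin{equation}\label{init}
\int\big[w(x-R)+L(x-R)\big]\gamma(dx)<\infty\qquad\text{for every }R\in\RR .
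\end{equation}

\subsection{Fluid limit and propagation of chaos}

\begin{theorem}\label{main}
The following statements hold.
\begin{enumerate}[(a)]
\item Under Assumptions \ref{ui} and \ref{tail}, the sequence $\{\mu_n\}$ is $\clc$-tight.
\item If also $w$ is continuous, every distributional limit point of $\{\mu_n\}$ solves \eqref{MV} almost surely.
\item Suppose also that Assumption \ref{lip} holds and that $\mu_n(0)\to\gamma$ in probability in $\clp_1$, where $\gamma$ satisfies \eqref{init}. Then \eqref{MV} has exactly one solution $\mu\in\clc$ with $\mu(0)=\gamma$, and $\mu_n\to\mu$ in probability in $\cld$.
\item Suppose that Assumption \ref{lip} holds and that the initial positions are iid with a law $\gamma\in\clp_1$ satisfying \eqref{init}. Then the conclusions of (c) hold. Moreover, for all $t\ge0$ and $k\ge1$, the law of $(X_1^n(t),\dots,X_k^n(t))$ converges weakly to $\mu(t)^{\otimes k}$.
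\end{enumerate}
\end{theorem}

\begin{remark}
These hypotheses are weaker than those of \cite[Theorem 2.9]{BBI}. That theorem assumes in addition $\EE Z^3<\infty$ and
\[
\sup_{b\ge0}w(-b)\,\EE\big[(Z-b)^+\vee((Z-b)^+)^2\big]<\infty,
\]
and it uses Assumption \ref{lip} in part (b). In place of \eqref{init} it requires that $\gamma$ have a moment of order greater than one and that, for each $R$, $\int e^{\delta L(x-R)}\gamma(dx)<\infty$ for some $\delta>0$. These two conditions imply \eqref{init}, by H\"older's inequality and the bound $w(y)\le w(0)+|y|L(y)$. For $w(x)=e^{-\beta x}$, condition \eqref{init} asks for one exponential moment, where \cite{BBI} needs a doubly exponential left tail.
\end{remark}

\subsection{Long-time behavior in the exponential case}

Let $w(x)=e^{-\beta x}$ and let $\theta$ be exponential with rate $\kappa$, where $\beta,\kappa>0$. Put $\alpha=\kappa/\beta$ and $\Psi=\Gamma'/\Gamma$. Let $\Lambda_b$ be the law of $-\beta^{-1}\log G$, where $G$ is Gamma$(b,1)$. Its density is proportional to $\exp(-b\beta x-e^{-\beta x})$ and its mean is $-\Psi(b)/\beta$. Let $\nu^*$ be $\Lambda_\alpha$ translated to have mean zero, let $\rho$ be its density, and set $v=\beta^{-1}e^{-\Psi(\alpha)}$.

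\begin{theorem}\label{wave}
In this setting the following statements hold.
\begin{enumerate}[(a)]
\item For $n\ge2$, the centered system $\bfY^n=\bfX^n-m_n\one$ has a unique stationary law $\pi_n$. It is the law of $(\xi_i-\bar\xi)_{i\le n}$, where the $\xi_i$ are iid with law $\Lambda_{\alpha+1/n}$. If $\bfX^n(0)\sim\pi_n$, then, in probability as $t\to\infty$,
\[
\frac{m_n(t)}t\to v_n:=\frac1\beta\Big(\frac{\Gamma(\alpha)}{\Gamma(\alpha+1/n)}\Big)^n .
\]
Moreover $v_n\to v$.
\item The wave $\mu^*(t,dx)=\rho(x-vt)\,dx$ is the unique solution of \eqref{MV} starting from $\nu^*$. If $\bfX^n(0)\sim\pi_n$, then $\mu_n\to\mu^*$ in probability in $\cld$. The $k$-marginals of $\pi_n$ converge to $(\nu^*)^{\otimes k}$.
\item Let $\mu$ be a random solution of \eqref{MV} with $\langle w,\mu(0)\rangle<\infty$ almost surely, and let $\nu(t)$ be $\mu(t)$ translated to have mean zero. If the law of $\nu(t)$ does not depend on $t$, then $\nu(0)=\nu^*$ almost surely.
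\end{enumerate}
\end{theorem}

The wave was found in \cite{BRT}, as was the stationary law for $n=2$. Parts (b) and (c) and the limiting speed are due to \cite{BBI} when $\beta\le\kappa$. There (c) is phrased in terms of the equation satisfied by $\nu$, from which $\mu$ is recovered by translating by $\mn\int_0^t\langle w,\nu(s)\rangle ds$. We do not know an earlier source for the formula for $\pi_n$ with $n\ge3$.

\section{Proof of Proposition \ref{prop}}\label{sec:lyap}

For $\bfu\in\RR^n$ define
\[
V(\bfu)=\min_{c\in\RR}\Big\{2c-\bar u+\frac1K\big\|(\bfu-c\one)^+\big\|^2\Big\}.
\]

\begin{lemma}\label{lyap}
For all $\bfu\in\RR^n$ and $r_1,\dots,r_n\ge0$,
\begin{gather}
\|\bfu^+\|\le V(\bfu)+(\bar u)^-+2K,\label{coer}\\
\sum_i r_i\,\EE[V(\bfu+Ze_i)-V(\bfu)]\le2\mn\max\{r_i:\ u_i>\bar u-K\}.\label{drift}
\end{gather}
\end{lemma}

\begin{proof}
The expression in braces is convex in $c$. Its derivative $2-\frac2{Kn}\sum_i(u_i-c)^+$ is continuous and increases from $-\infty$ to $2$. So the minimum is attained at a point $c$ satisfying
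\begin{equation}\label{foc}
\frac1n\sum_i(u_i-c)^+=K,\qquad\text{and hence}\qquad c\ge\bar u-K .
\end{equation}
Let $q=\|(\bfu-c\one)^+\|$. By \eqref{foc} and the Cauchy--Schwarz inequality $q\ge K$, and therefore $V(\bfu)\ge c-K+q$. Also $\|\bfu^+\|\le c^++q\le c+(\bar u)^-+K+q$. Together these give \eqref{coer}.

To bound $V(\bfu+Ze_i)$, use the same $c$ and the inequality $(y+Z)^+\le y^++Z$. Since $\vt/K=\mn$,
\[
\EE[V(\bfu+Ze_i)-V(\bfu)]\le\frac1n\Big(-\mn+\frac{2\mn(u_i-c)^++\vt}{K}\Big)=2\mn\,\frac{(u_i-c)^+}{Kn}.
\]
By \eqref{foc}, the weights $(u_i-c)^+/(Kn)$ sum to one and vanish unless $u_i>\bar u-K$. This gives \eqref{drift}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
We drop the superscript $n$. Since particles only move forward, at all times
\begin{equation}\label{basic}
U_i\le X_i,\qquad \bar U\ge-a,\qquad m_n\le a+\bar U\le a+\|\bfU^+\| .
\end{equation}
If $U_i>\bar U-K$, then $X_i-m_n>-a-K$, so particle $i$ jumps at rate at most $w(-a-K)$. By \eqref{drift}, the drift of $V(\bfU)$ is thus at most $2\mn w(-a-K)$. Also $\bfU(0)$ has non-positive coordinates, so the choice $c=0$ gives $V(\bfU(0))\le a$.

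For $R>a$ stop the process at $\tau_R=\inf\{t:m_n(t)>R\}$. Until then particle $i$ jumps at rate at most $w(x_i-R)$, so the stopped process does not explode. The function $V$ has at most quadratic growth, by \eqref{coer} and the choice $c=0$, and $\EE Z^2<\infty$. Hence Dynkin's formula applies and gives
\[
\EE V(\bfU(t\wedge\tau_R))\le a+2\mn t\,w(-a-K).
\]
By \eqref{coer} and \eqref{basic}, $\EE\|\bfU(t\wedge\tau_R)^+\|\le C(a,t)$. Using \eqref{basic} again, $\PP(\tau_R\le t)\le C(a,t)/(R-a)$, which tends to $0$ as $R\to\infty$. So there is no explosion, and Fatou's lemma gives the stated bound.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:fluid}

Assumptions \ref{ui} and \ref{tail} are in force in Sections \ref{sec:mean}--\ref{sec:char}. Fix $T>0$.

\subsection{Mean bound}\label{sec:mean}

For $R>0$ set
\[
a_n=\langle|x|,\mu_n(0)\rangle,\qquad W_{n,R}=\langle w(\cdot-R),\mu_n(0)\rangle,\qquad Q_n=\|\bfU^n(T)^+\| .
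\]
By the two assumptions, $a_n$ and $W_{n,R}$ are bounded in probability as $n\to\infty$. So is $Q_n$: conditioning on $\bfX^n(0)$ and using Proposition \ref{prop}, we get $\PP(Q_n>B)\le\PP(a_n>a)+C(a,T)/B$ for all $a,B>0$. Since $m_n(T)\le a_n+Q_n$, the events $\cle_{n,R}=\{m_n(T)\le R\}$ satisfy
\begin{equation}\label{good}
\lim_{R\to\infty}\limsup_{n\to\infty}\PP(\cle_{n,R}^c)=0 .
\end{equation}
On $\cle_{n,R}$, for $t\le T$ and every non-increasing $h\ge0$,
\begin{equation}\label{mono}
\langle h(\cdot-m_n(t)),\mu_n(t)\rangle\le\langle h(\cdot-R),\mu_n(0)\rangle ,
\end{equation}
because $X_i^n(t)-m_n(t)\ge X_i^n(0)-R$.

Let $f\in\Lip$. Given $\bfX^n(0)$, the process $A_{t,f}(\mu_n)$ stopped when $m_n$ first exceeds $R$ is a martingale. Its predictable quadratic variation at time $T$ is at most $\vt TW_{n,R}/n$. By Doob's inequality,
\[
\PP\Big(\sup_{t\le T}|A_{t,f}(\mu_n)|>\eps\Big)\le\PP(\cle_{n,R}^c)+\EE\Big[1\wedge\frac{\vt TW_{n,R}}{n\eps^2}\Big].
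\]
Letting $n\to\infty$ and then $R\to\infty$, we obtain
\begin{equation}\label{mart}
\sup_{t\le T}|A_{t,f}(\mu_n)|\to0\quad\text{in probability.}
\end{equation}

\subsection{Tightness}

We use the standard criterion \cite[Chapter 3, Corollary 7.4 and Theorem 10.2]{EK}. The sequence $\{\mu_n\}$ is $\clc$-tight provided that, for all $T,\eps>0$:
\begin{enumerate}[(i)]
\item there is a compact subset of $\clp_1$ that, for each $n$, contains $\{\mu_n(t):t\le T\}$ with probability at least $1-\eps$;
\item $\lim_{\delta\to0}\limsup_n\PP\big(\sup_{s,t\le T,\,|t-s|\le\delta}\mathcal W_1(\mu_n(s),\mu_n(t))>\eps\big)=0$.
\end{enumerate}

For (i), let $H_n(B)=\sup_{t\le T}\langle(|x|-B)^+,\mu_n(t)\rangle$. For $t\le T$ we have $|X_i^n(t)|\le|X_i^n(0)|+U_i^n(T)^+$. Since $(y-B)^+\le y^2/B$,
\[
H_n(2B)\le\langle(|x|-B)^+,\mu_n(0)\rangle+Q_n^2/B .
\]
Hence $\lim_{B\to\infty}\limsup_n\PP(H_n(B)>1/j)=0$ for every $j\ge1$. Also $H_n(B)\downarrow0$ as $B\to\infty$ for each fixed $n$. So we can choose $B_j$ with $\sup_n\PP(H_n(B_j)>1/j)\le\eps2^{-j}$. The set
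\[
\{\nu\in\clp_1:\ \langle(|x|-B_j)^+,\nu\rangle\le1/j\text{ for all }j\}
\]
is closed and uniformly integrable, hence compact in $\clp_1$. This proves (i).

For (ii), let $f(x)=x$, so that $g_f=\mn$. On $\cle_{n,R}$, for $s\le t\le T$, the forward motion of the particles and \eqref{mono} give
\[
\mathcal W_1(\mu_n(s),\mu_n(t))\le m_n(t)-m_n(s)\le\mn W_{n,R}(t-s)+2\sup_{u\le T}|A_{u,f}(\mu_n)| .
\]
Now (ii) follows from \eqref{good} and \eqref{mart}. This proves part (a).

\subsection{Characterization of Limit Points}\label{sec:char}

Suppose that $w$ is continuous and that $\mu_n\Rightarrow\mu$ along a subsequence. Fix $t\le T$ and $f\in\Lip$, and define $A^k_{t,f}$ as $A_{t,f}$ with $w\wedge k$ in place of $w$. The function $w\wedge k$ is bounded and uniformly continuous. Hence $A^k_{t,f}:\cld\to\RR$ is continuous at each point of $\clc$, and $A^k_{t,f}(\mu_n)\Rightarrow A^k_{t,f}(\mu)$ along the subsequence.

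If $k\ge w(-B-R)$, then \eqref{mono} with $h=(w-k)^+$ shows that, on $\cle_{n,R}$,
\[
|A^k_{t,f}(\mu_n)-A_{t,f}(\mu_n)|\le\mn T\int_{x<-B}w(x-R)\,\mu_n(0,dx).
\]
Choose $R$ by \eqref{good}, then $B$ by Assumption \ref{tail}, and use \eqref{mart}. This gives
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\PP(|A^k_{t,f}(\mu_n)|>\eps)=0\qquad\text{for every }\eps>0 .
\]
By the portmanteau theorem, $A^k_{t,f}(\mu)\to0$ in probability as $k\to\infty$.

For $f(x)=x$, monotone convergence now yields
\[
\mn\int_0^t\langle w(\cdot-m(s)),\mu(s)\rangle\,ds=m(t)-m(0)<\infty\quad\text{a.s.}
\]
For general $f$, dominated convergence then gives $A_{t,f}(\mu)=\lim_kA^k_{t,f}(\mu)=0$ a.s. These statements hold simultaneously for rational $t$ and for $f$ in a countable subset of $\{f\in\Lip:f(0)=0\}$ that is dense for locally uniform convergence. They extend to all $t$ and $f\in\Lip$ by continuity in $t$ and dominated convergence. This proves part (b).

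\subsection{Uniqueness of McKean--Vlasov Equation Solutions}

Let $r(t,x)\ge0$ be measurable. We say that a measurable family $\{\mu(t)\}$ of probability measures \emph{evolves from $\gamma$ with rates $r$} if, for every $t$,
\begin{equation}\label{odo}
\eta(t,dx):=\int_0^tr(s,x)\,\mu(s,dx)\,ds\ \text{ is finite,}\qquad \mu(t)=\gamma+\theta*\eta(t)-\eta(t).
\end{equation}
Bounded Lipschitz functions determine finite measures. So a solution of \eqref{MV} evolves from $\mu(0)$ with rates $w(x-m(t))$. Taking $f(x)=x$ in \eqref{MV} also gives
\begin{equation}\label{meanodo}
m(t)=m(0)+\mn\,\eta(t,\RR).
\end{equation}
Since $Z\ge0$, every finite positive measure $\lambda$ satisfies
\begin{equation}\label{shift}
\langle h,\theta*\lambda\rangle\le\langle h,\lambda\rangle\qquad\text{for bounded non-increasing }h\ge0 .
\end{equation}

\begin{lemma}\label{contr}
For $j=1,2$, let $\mu^j$ evolve from $\gamma$ with rates $r_j$, and let $\Delta=\eta^1-\eta^2$ be the difference of the measures in \eqref{odo}. If $r_1$ is non-increasing in $x$, then
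\[
\|\Delta(t)\|_{\TV}\le\int_0^t\big\langle|r_1(s,\cdot)-r_2(s,\cdot)|,\mu^2(s)\big\rangle\,ds .
\]
\end{lemma}

\begin{proof}
We may assume that the right side is finite. Then $r_1$ is integrable on $[0,t]\times\RR$ against both measures $\mu^j(s,dx)\,ds$. For $s\le t$, each $\mu^j(s)$ is bounded by the finite measure $\lambda=\gamma+\theta*(\eta^1(t)+\eta^2(t))$. So we can write $\mu^j(s,dx)\,ds=p_j(s,x)\,\lambda(dx)\,ds$, and $\Delta(s)$ has the $\lambda$-density
\[
D(s,x)=\int_0^s(r_1p_1-r_2p_2)(u,x)\,du .
\]
Let $\sigma=\operatorname{sgn}D$. For $\lambda$-a.e.\ $x$ the function $D(\cdot,x)$ is absolutely continuous, so $\partial_s|D|=\sigma\,\partial_sD$ for a.e.\ $s$. Integrating in $s$ and $x$,
\begin{equation}\label{kato}
\|\Delta(t)\|_{\TV}=\int_0^t\langle\sigma r_1,\mu^1(s)-\mu^2(s)\rangle\,ds+\int_0^t\langle\sigma(r_1-r_2),\mu^2(s)\rangle\,ds .
\end{equation}
It remains to show that the first integral is non-positive. Fix $s$ and let $h=r_1(s,\cdot)\wedge k$. We have $\mu^1-\mu^2=\theta*\Delta-\Delta$ and $\sigma\Delta=|\Delta|$. Thus, by \eqref{shift},
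\[
\langle\sigma h,\mu^1-\mu^2\rangle=\langle\sigma h,\theta*\Delta\rangle-\langle h,|\Delta|\rangle\le\langle h,\theta*|\Delta|\rangle-\langle h,|\Delta|\rangle\le0 .
\]
Integrate over $s$ and let $k\to\infty$, using dominated convergence.
\end{proof}

\begin{theorem}\label{uniq}
Suppose that Assumption \ref{lip} holds and that $\int L(x-R)\gamma(dx)<\infty$ for every $R$. Then \eqref{MV} has at most one solution in $\clc$ with $\mu(0)=\gamma$.
\end{theorem}

\begin{proof}
Let $\mu^1,\mu^2$ be solutions with means $m^1,m^2$, and let $r_j(s,x)=w(x-m^j(s))$. Choose $R$ bounding both means on $[0,T]$. By \eqref{meanodo}, for $s\le T$,
\[
|r_1(s,x)-r_2(s,x)|\le L(x-R)\,|m^1(s)-m^2(s)|\le\mn L(x-R)\,\|\Delta(s)\|_{\TV}.
\]
The function $L$ is non-increasing. Applying \eqref{odo} and \eqref{shift} to its truncations gives $\langle L(\cdot-R),\mu^2(s)\rangle\le\langle L(\cdot-R),\gamma\rangle$. Lemma \ref{contr} therefore yields
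\[
\|\Delta(t)\|_{\TV}\le\mn\,\langle L(\cdot-R),\gamma\rangle\int_0^t\|\Delta(s)\|_{\TV}\,ds,\qquad t\le T .
\]
By Gr\"onwall's inequality $\Delta=0$, and then $\mu^1=\mu^2$ by \eqref{odo}.
\end{proof}

\subsection{Completion of the proof}

Under the hypotheses of (c), parts (a) and (b) show that limit points of $\{\mu_n\}$ exist and are almost surely solutions of \eqref{MV} starting from $\gamma$. So a solution $\mu$ exists, and it is unique by Theorem \ref{uniq}. The whole sequence therefore converges to this deterministic path in distribution, and hence in probability.

In (d), Assumptions \ref{ui} and \ref{tail} follow from Markov's inequality, because $|x|$ and $w(x-R)$ are $\gamma$-integrable. The law of large numbers gives $\mu_n(0)\to\gamma$ in probability in $\clp_1$, so (c) applies. The particles are exchangeable. Comparing sampling with and without replacement, we get, for bounded continuous $F$ on $\RR^k$,
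\begin{equation}\label{sample}
\big|\EE F(X_1^n(t),\dots,X_k^n(t))-\EE\langle F,\mu_n(t)^{\otimes k}\rangle\big|\le\frac{k^2}{n}\sup|F| .
\end{equation}
The second expectation tends to $\langle F,\mu(t)^{\otimes k}\rangle$ by (c). This completes the proof of Theorem \ref{main}. \hfill$\square$

\section{Proof of Theorem \ref{wave}}\label{sec:exp}

\noindent\textbf{Part (a).}
Densities are taken with respect to Lebesgue measure on the hyperplane $\{\bar y=0\}$. The total jump rate at $\bfy$ is $S(\bfy)=\sum_ie^{-\beta y_i}$. The density of $(\xi_1,\dots,\xi_n)$ at $\bfy+u\one$ is proportional to $\exp(-(n\alpha+1)\beta u-e^{-\beta u}S(\bfy))$. Integrating over $u$ shows that $\pi_n$ has density $\varphi=c_nS^{-n\alpha-1}$ for a constant $c_n$.

A jump of length $z$ by particle $i$ reaches $\bfy$ from $\bfy^{i,z}=\bfy-z(e_i-\one/n)$. With $S_i(z)=S(\bfy)+e^{-\beta y_i}(e^{\beta z}-1)$ we have
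\[
S(\bfy^{i,z})=e^{-\beta z/n}S_i(z),\qquad w(y^{i,z}_i)=\beta^{-1}e^{-\beta z/n}S_i'(z).
\]
The flow into $\bfy$ is therefore
\[
J\varphi(\bfy):=\sum_i\int_0^\infty\varphi(\bfy^{i,z})\,w(y_i^{i,z})\,\kappa e^{-\kappa z}dz=c_n\alpha\sum_i\int_0^\infty S_i^{-n\alpha-1}S_i'\,dz=S(\bfy)\varphi(\bfy).
\]
Start from $\pi_n$, and let $\varphi_k(t)$ be the density of $\bfY^n(t)$ on the event that at most $k$ jumps have occurred. Then $\varphi_0(t)=e^{-tS}\varphi$ and
\[
\varphi_{k+1}(t)=e^{-tS}\varphi+\int_0^te^{-(t-s)S}J\varphi_k(s)\,ds .
\]
By induction $\varphi_k(t)\le\varphi$. As there is no explosion, $\varphi_k(t)$ increases to a probability density, which must be $\varphi$. Thus $\pi_n$ is stationary.

Now start from any point, and consider the event that each particle jumps exactly once by time $1$. On this event $\bfX^n(1)$ has a positive density on a translate of $(0,\infty)^n$, so $\bfY^n(1)$ has a positive density on the whole hyperplane. No two stationary laws can therefore be mutually singular. It follows that $\pi_n$ is the only one, and that it is ergodic.

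Finally, $m_n(t)-\frac{\mn}{n}\int_0^tS(\bfY^n(s))\,ds$ is a martingale with variance $O(t)$ under $\pi_n$. By the ergodic theorem, with $G_i=e^{-\beta\xi_i}$,
\[
\frac{m_n(t)}t\to\frac1\kappa\,\EE\Big[G_1\prod_{j=1}^nG_j^{-1/n}\Big]=\frac{\Gamma(\alpha+1)\Gamma(\alpha)^{n-1}}{\kappa\,\Gamma(\alpha+1/n)^n}=v_n
\]
in probability. Taking logarithms shows that $v_n\to v$.

\medskip\noindent\textbf{Part (b).}
Differentiating $\rho$ gives $w\rho=v(\rho'+\kappa\rho)$, and a direct integration gives $\theta*(\rho'+\kappa\rho)=\kappa\rho$. Hence $-v\rho'=\theta*(w\rho)-w\rho$. Since $\mu^*(t)$ has mean $vt$, it solves \eqref{MV}. Here $L=\beta w$, so $\nu^*$ satisfies \eqref{init}.

The laws $\Lambda_{\alpha+1/n}$ converge weakly to $\Lambda_\alpha$, and their integrals of $x^2+e^{-2\beta x}$ are bounded in $n$. By Chebyshev's inequality and (a), under $\pi_n$ we have $\mu_n(0)\to\nu^*$ in probability in $\clp_1$. Moreover $\langle x^2+e^{-2\beta x},\mu_n(0)\rangle$ is bounded in probability, which gives Assumptions \ref{ui} and \ref{tail}. Now apply Theorem \ref{main}(c), and \eqref{sample} at $t=0$.

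\medskip\noindent\textbf{Part (c).}
As in \cite{BBI}, we compare the solution with an explicit one by coupling. Fix a realization of $\mu$. Let $X$ be a single particle with $X(0)\sim\mu(0)$ that jumps at rate $e^{-\beta X}$ with jump law $\theta$. Put $\ell(t)=\int_0^te^{\beta m(s)}ds$. Since $m$ is non-decreasing, $\ell(t)\to\infty$. The rates of $X$ are bounded by the integrable variable $w(X(0))$. So, by Dynkin's formula, the law of $X(\ell(t))$ evolves from $\mu(0)$ with rates $w(x-m(t))$. By Lemma \ref{contr} with $r_1=r_2$, this law equals $\mu(t)$.

Apply the same argument to $\mu^*$. It shows that the particle $X^*$ started from $\nu^*$ satisfies
\[
X^*(u)-b(u)\sim\nu^*\quad\text{for all }u\ge0,\qquad b(u)=\beta^{-1}\log(1+\beta vu).
\]
The sites to which either particle jumps form a Poisson process of rate $\kappa$ to the right of its starting point. Use the same Poisson process on $\RR$ for both, with the same holding times at its points. Then there is a finite random $\zeta$ such that $X(u)=X^*(u+\zeta)$ for all large $u$. So for each $\eps\in(0,1)$, with probability tending to one as $u\to\infty$,
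\[
X^*((1-\eps)u)\le X(u)\le X^*((1+\eps)u).
\]
Letting $u\to\infty$ and then $\eps\to0$, we get $X(u)-b(u)\Rightarrow\nu^*$.

Consequently the L\'evy distance from $\nu(t)$ to the closed set of translates of $\nu^*$ tends to zero, for almost every realization. The law of this distance does not depend on $t$, so the distance vanishes almost surely at $t=0$. Since $\nu(0)$ has mean zero, $\nu(0)=\nu^*$. \hfill$\square$

\end{document}
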